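\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\im}{\mathrm{i}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\hc}[1]{\mathrm{h}_{#1}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathscr{T}}
\newcommand{\Grb}{\mathcal{G}rb}
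\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Fus}{\mathcal{F}us}
\newcommand{\FusBun}{\mathcal{F}us\mathcal{B}un}
\newcommand{\String}{\mathcal{S}tring}
\newcommand{\Spin}{\mathcal{S}pin}
\newcommand{\LG}{\widetilde{LG}}

\title{String geometry vs.\ thin fusion on loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldorf has identified string structures on a spin manifold with spin structures on its loop space that are compatible with loop fusion and thin homotopies. We strengthen this correspondence in four ways: its integrability hypothesis is automatic, its morphisms can be taken strictly equivariant, it extends to an equivalence of bicategories, and it holds for every connected structure group and every level. We also determine exactly when fusion alone classifies string structures up to homotopy.
\end{abstract}

\tableofcontents

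\section{Introduction}

A spin structure on the loop space of an $n$-dimensional spin manifold $M$, in the sense of Killingback \cite{Kil}, is a lift of the looped frame bundle to the universal central extension of $L\mathrm{Spin}(n)$. Every string structure on $M$ gives rise to such a lift, but information is lost on the way. Two additions to Killingback's notion have been proposed: equivariance under rotations of loops, by Witten \cite{Wit}, and compatibility with the fusion of loops, by Stolz and Teichner \cite{ST}.

Waldorf proved that a spin structure with a fusion product exists precisely when $M$ is string \cite{WalSpin}. Kottke and Melrose combined fusion with reparameterization invariance and a strong regularity condition, and obtained for $n\geq 5$ a bijection with isomorphism classes of string structures \cite{KM}. The strongest result known to us is \cite[Theorem A]{Wal}; see \cite{WalSurvey} for a survey. It uses fusion together with equivariance under thin homotopies, and gives equivalences of categories, with and without connections.

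\subsubsection*{Limitations of the known equivalence}

Theorem A of \cite{Wal} is subject to four restrictions.
\begin{enumerate}[(1)]
\item Even in the setting without connections, the thin homotopy equivariance is required to be \emph{integrable}, i.e.\ induced by a connection of a special kind. The same hypothesis is made in \cite{WalIII,WalExt}.
\item In that setting, morphisms commute with the action of the loop group extension only up to homotopy. So they need not be morphisms of spin structures.
\item String structures form a bicategory, but only its truncation to a category is described.
\item The structure group is $\mathrm{Spin}(n)$ with $n=3$ or $n>4$, and the proof uses that it is 2-connected.
\end{enumerate}

\subsubsection*{Results of the present article}

Let $G$ be a connected Lie group. We fix a \emph{level}, i.e.\ a multiplicative bundle gerbe with connection over $G$; for compact $G$ these realize all classes in $\h^4(BG,\Z)$. The level determines a central extension $\LG$ of $LG$. Let $E\to M$ be a principal $G$-bundle with connection.

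On the manifold we have the bicategories $\String(E)$ and $\String^{\nabla}(E)$ of string structures and of geometric string structures. Between them we insert a bicategory $\String^{c}(E)$ of \emph{connective} string structures, which retain the 1-form part of a string connection but not its curving. On the loop space we have the category $\Spin^{th}(LE)$ of lifts of $LE$ to $\LG$ that carry a fusion product and a compatible, symmetrizing thin homotopy equivariant structure. No integrability is assumed, and morphisms are strictly $\LG$-equivariant. Its geometric version is $\Spin^{\nabla}(LE)$.

The symbol $\hc1$ denotes the truncation of a bicategory to a category. The symbol $\hh$ denotes \emph{homotopy bicategories}: in $\hh\String(E)$ homotopic 2-morphisms are identified, and the 2-morphisms of $\hh\Spin^{th}(LE)$ are the homotopy classes of paths of morphisms.

\begin{maintheorem}\label{th:A}
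Let $G$ be a connected Lie group with a level, and let $E$ be a principal $G$-bundle with connection over a smooth manifold $M$. Transgression defines a commutative diagram
\begin{equation*}
\xymatrix{\hc1\String^{\nabla}(E)\ar[r]\ar[d] & \Spin^{\nabla}(LE)\ar[d]\\ \hc1\String^{c}(E)\ar[r] & \Spin^{th}(LE).}
\end{equation*}
Each of these categories is non-empty if and only if the characteristic class of $E$ in $\h^4(M,\Z)$ determined by the level vanishes. Moreover:
\begin{enumerate}[(i)]
\item The horizontal functors are equivalences, equivariant for the actions of gerbes over $M$ and of their transgressions. The vertical functors are essentially surjective.
\item The bottom row induces an equivalence of bicategories
\[\hh\String(E)\simeq\hh\Spin^{th}(LE).\]
In particular, $\hc1\String(E)$ is equivalent to the homotopy category of $\Spin^{th}(LE)$.
\item If $M$ is connected and $x\in M$, then transgression and restriction to the fibre $E_x$ give equivalences of untruncated bicategories
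\begin{align*}
\String^{\nabla}(E)&\simeq\Spin^{\nabla}(LE)\times\String^{\nabla}(E_x),\\
\String^{c}(E)&\simeq\Spin^{th}(LE)\times\String^{c}(E_x).
\end{align*}
\end{enumerate}
\end{maintheorem}

The theorem covers spin manifolds of every dimension $n\geq2$, and also groups such as $\mathrm{SO}(n)$, $\mathrm{U}(n)$, $\mathrm{Spin}^c(n)$ and tori. It is false for disconnected groups (Example \ref{ex:disconnected}). The second factors in (iii) are needed already when $M$ is a point.

The main step is a statement about $\U$-bundles, which removes the integrability hypothesis from \cite{WalIII}.

\begin{maintheorem}\label{th:B}
Let $X$ be a smooth manifold. Every compatible and symmetrizing thin homotopy equivariant structure on a fusion bundle over $LX$ is induced by a superficial fusive connection. Moreover, transgression is an equivalence of monoidal categories
\[\hc1\Grb^{c}(X)\simeq\FusBun^{th}(LX)\]
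between gerbes with connective structure and thin fusion bundles.
\end{maintheorem}

The cleanest conceivable statement would dispense with thin homotopies altogether. It is false in general, and its failure can be computed. Call two fusion spin structures \emph{homotopic} if, up to isomorphism, they are joined by a smooth path of fusion products.

\begin{maintheorem}\label{th:C}
In the situation of Theorem \ref{th:A}, let $M$ be connected and suppose that $E$ admits a string structure. Then the homotopy classes of fusion spin structures on $LE$ form a torsor over
\[\ker\big(\diag^{*}\colon\h^3(M\times M,\Z)\to\h^3(M,\Z)\big).\]
Transgression embeds the $\h^3(M,\Z)$-torsor of isomorphism classes of string structures into it, equivariantly along $\pr_2^{*}-\pr_1^{*}$. This embedding is a bijection if and only if $\h^3(M\times M,M\vee M;\Z)=0$.
\end{maintheorem}

Thus fusion alone suffices if $\h_1(M,\Z)=0$. On tori it does not, even after adding equivariance under all orientation-preserving diffeomorphisms of $S^1$ (Example \ref{ex:torus}).

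\subsubsection*{Method of proof and organization of the paper}

Section \ref{sec:bundles} collects definitions and the results of \cite{WalI,WalII} on which we build. In Section \ref{sec:integrability} we prove Theorem \ref{th:B}. A thin fusion bundle with vanishing Dixmier--Douady class defines a central extension of the thin path groupoid, and we split this extension by solving an ordinary differential equation along each path. The argument is modelled on the reconstruction of connections from parallel transport \cite{Bar,CP,SW}. That a splitting should exist is suggested by Kapranov's description of the formal path groupoid by a free Lie algebroid \cite{Kap}.

Sections \ref{sec:spin}, \ref{sec:string} and \ref{sec:transgression} follow the strategy of \cite{Wal}: spin structures are described by the lifting gerbe, and string structures are decategorified and then transgressed. The difference is that we decategorify connective string structures. Their 2-automorphisms are constants, which is why connectedness of $G$ is enough.

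Theorem \ref{th:C} is proved in Section \ref{sec:fusiononly}. The idea of associating to a fusion bundle a gerbe over $M\times M$ that is trivial on the diagonal is taken from Kottke and Melrose \cite{KM,KMBi}, who develop it for continuous bundles. Section \ref{sec:proof} assembles the proof of Theorem \ref{th:A}.

\section{Thin fusion bundles and transgression}\label{sec:bundles}

We write $I=[0,1]$ and $S^1=\R/\Z$. A \emph{bundle} is a principal $\U$-bundle unless another group is named. All our categories split as products over the components of the base manifold, so we assume from now on that $X$ and $M$ are connected.

A map on a space of paths or loops is \emph{smooth} if it is smooth on finite-dimensional smooth families. For Fr\'echet manifolds this is the usual notion \cite[Section 2.3]{Wal}. Bundles over $LX=C^\infty(S^1,X)$ are Fr\'echet bundles. They admit connections, since $LX$ is smoothly paracompact \cite{KrM}.

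\subsection{Fusion and thin homotopies}

We call a smooth map \emph{thin} if its differential has everywhere rank at most one. Let $PX$ be the space of smooth paths $I\to X$ that are constant near $0$ and near $1$, and let $PX^{[k]}$ be the space of $k$-tuples of such paths with common end points. A pair in $PX^{[2]}$ defines the loop $\gamma_1\cup\gamma_2:=\bar\gamma_2\star\gamma_1$, where the bar is reversal and $\star$ is concatenation, read from right to left.

A \emph{fusion product} on a bundle $P$ over $LX$ is a smooth family of isomorphisms
\[\lambda_{\gamma_1,\gamma_2,\gamma_3}\colon P_{\gamma_2\cup\gamma_3}\otimes P_{\gamma_1\cup\gamma_2}\to P_{\gamma_1\cup\gamma_3}\]
over $PX^{[3]}$ that is associative over $PX^{[4]}$. The pair $(P,\lambda)$ is a \emph{fusion bundle}.

A \emph{thin homotopy equivariant structure} on $P$ consists of isomorphisms $d_{\tau,\tau'}\colon P_\tau\to P_{\tau'}$, one for each pair of thin homotopic loops. They satisfy $d_{\tau',\tau''}\circ d_{\tau,\tau'}=d_{\tau,\tau''}$ and are smooth along smooth families of thin homotopies. We use $d$ to identify the fibres over thin homotopic loops, and mostly omit it from the notation.

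\begin{definition}\label{def:thinfusion}
A \emph{thin fusion bundle} is a fusion bundle with a thin homotopy equivariant structure $d$ that has the following two properties.
\begin{enumerate}[(F1)]
\item It is \emph{compatible}: if $r\mapsto(\gamma_1^r,\gamma_2^r,\gamma_3^r)$ is a smooth path in $PX^{[3]}$ such that the three maps $(r,t)\mapsto\gamma_i^r(t)$ are thin, then $d$ intertwines the fusion products at $r=0$ and $r=1$. The end points of the paths may move with $r$.
\item It is \emph{symmetrizing}: $\lambda_{\gamma_1,\gamma_2,\gamma_3}(p\otimes q)=\lambda_{\bar\gamma_3,\bar\gamma_2,\bar\gamma_1}(q\otimes p)$.
\end{enumerate}
With the bundle morphisms that preserve $\lambda$ and $d$, thin fusion bundles form a monoidal category $\FusBun^{th}(LX)$.
\end{definition}

Condition (F2) makes sense because $\bar\gamma_j\cup\bar\gamma_i$ is a rotation of $\gamma_i\cup\gamma_j$. Both conditions are taken from \cite{WalIII,WalExt}.

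A connection on $P$ is \emph{superficial} if its holonomy, viewed as a function of maps $S^1\times S^1\to X$, is trivial on thin maps and invariant under homotopies of rank at most two. Parallel transport along thin homotopies then defines a structure $d$. The connection is \emph{fusive} if $\lambda$ preserves it and $d$ satisfies (F2); in this case (F1) holds as well. Fusion bundles with superficial fusive connections form the category $\FusBun^{\nabla}(LX)$. In \cite{WalIII,Wal} the structure $d$ is required to come from such a connection. We do not require this.

For $A=\U$ or $A=\R$, let $\Fus(LX,A)$ be the group of \emph{fusion maps}. These are the smooth maps $f\colon LX\to A$ that are constant on thin homotopy classes and satisfy $f(\gamma_2\cup\gamma_3)f(\gamma_1\cup\gamma_2)=f(\gamma_1\cup\gamma_3)$, written additively for $A=\R$. The automorphism group of every thin fusion bundle is $\Fus(LX,\U)$.

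\subsection{Results about transgression}

Let $\Grb(X)$ and $\Grb^{\nabla}(X)$ be the bicategories of bundle gerbes without and with connection. We denote by $\mathcal I_\rho$ the trivial gerbe with curving $\rho\in\Omega^2(X)$.

The transgression of a gerbe $\mathcal G$ with connection is a bundle $\tr_{\mathcal G}$ over $LX$. Its fibre over $\tau$ is the set of 2-isomorphism classes of connection-preserving trivializations $\tau^{*}\mathcal G\to\mathcal I_0$. The group $\U$ acts on this set as the group of bundles with connection over $S^1$. An isomorphism $\mathcal A$ of gerbes acts by composition with $\tau^{*}\mathcal A^{-1}$. We use the following results.
\begin{enumerate}[(T1)]
\item Transgression is a monoidal equivalence $\hc1\Grb^{\nabla}(X)\to\FusBun^{\nabla}(LX)$, natural in $X$. Its inverse sends $P$ to the gerbe formed by the space of paths starting at a base point $x$, the bundle $\cup^{*}P$ and the product $\lambda$, with a suitable connection \cite[Theorem A]{WalII}.
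\item The identities $\tau^{*}\mathcal I_\rho=\mathcal I_0$ form a smooth, fusion-preserving section of $\tr_{\mathcal I_\rho}$. Its covariant derivative is, up to sign, $\int_{S^1}\ev^{*}\rho$ \cite[Lemma 3.6]{WalLift}. In particular, it is parallel along thin homotopies.
\item For $A=\U$ or $A=\R$, holonomy is an isomorphism from the group of isomorphism classes of principal $A$-bundles with connection over $X$ to $\Fus(LX,A)$ \cite[Theorem A]{WalI}. For $A=\R$ this says that integration identifies $\Omega^1(X)/\mathrm d\Omega^0(X)$ with $\Fus(LX,\R)$.
\end{enumerate}

Let $P$ be any fusion bundle. Choose a good open cover $\{U_i\}$ of $X$ and smooth maps $\beta_i\colon U_i\to PX$ such that $\beta_i(y)$ runs from $x$ to $y$. Choose smooth sections $q_{ij}(y)\in P_{\beta_i(y)\cup\beta_j(y)}$. The equation
\begin{equation}\label{eq:cech}
\lambda(q_{jk}\otimes q_{ij})=g_{ijk}\,q_{ik}
\end{equation}
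defines a \v Cech cocycle of $\U$-valued functions, and so a class $\DD(P)\in\h^3(X,\Z)$. It is the Dixmier--Douady class of the gerbe described in (T1). Hence it is additive under tensor products, and
\begin{equation}\label{eq:dd}
\DD(\tr_{\mathcal G})=\DD(\mathcal G).
\end{equation}

\subsection{Gerbes with connective structure}

The following is a convenient model for Brylinski's gerbes with connective structure \cite{Bry}.

\begin{definition}
The monoidal bicategory $\Grb^{c}(X)$ has the same objects as $\Grb^{\nabla}(X)$. A 1-morphism $\mathcal G\to\mathcal H$ consists of a 2-form $\rho\in\Omega^2(X)$ and a connection-preserving isomorphism $\mathcal A\colon\mathcal G\to\mathcal H\otimes\mathcal I_\rho$. The 2-forms add under composition and tensor product. The 2-morphisms are the connection-preserving transformations between 1-morphisms with the same 2-form.
\end{definition}

\begin{lemma}\label{lem:connective}
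The category of 1-morphisms $\mathcal G\to\mathcal H$ in $\Grb^{c}(X)$ is non-empty if and only if $\DD(\mathcal G)=\DD(\mathcal H)$. It is then a torsor over the monoidal category $\Bun^{\nabla}(X)$ of bundles with connection. In particular, every 2-automorphism is a constant in $\U$.
\end{lemma}

\begin{proof}
A gerbe with connection has vanishing Dixmier--Douady class if and only if it is isomorphic to some $\mathcal I_\rho$. This gives the first claim. Since all gerbes and 1-morphisms are invertible, the second reduces to $\mathcal G=\mathcal H=\mathcal I_0$. A connection-preserving isomorphism $\mathcal I_0\to\mathcal I_\rho$ is a bundle with a connection of curvature $\rho$, and here $\rho$ is arbitrary.
\end{proof}

By (T2), $\tr_{\mathcal I_\rho}$ is canonically trivial as a thin fusion bundle, compatibly with sums and pullbacks of 2-forms. So transgression extends to a monoidal functor
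\begin{equation}\label{eq:trc}
\tr\colon\hc1\Grb^{c}(X)\to\FusBun^{th}(LX),
\end{equation}
natural in $X$. The description of the fibres shows that
\begin{equation}\label{eq:hol}
\tr_{K\otimes\mathcal A}=\Hol_K\cdot\tr_{\mathcal A}\qquad\text{for }K\in\Bun^{\nabla}(X),
\end{equation}
where we fix the sign convention for holonomy so that no inverse appears.

\section{Integrability of thin structures}\label{sec:integrability}

In this section we prove Theorem \ref{th:B}. We first translate thin fusion bundles into group extensions, then prove a splitting theorem for the thin path groupoid, and finally combine the two.

\subsection{Central extensions of thin loop groups}

Let $\Pi(X)$ be the \emph{thin path groupoid}. Its objects are the points of $X$, and its morphisms are the classes of paths in $PX$ under thin homotopies with fixed end points. Let $\Omega_y$ be the automorphism group of $y$.

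Fix a smooth map $\phi\colon\R\to I$ that is $0$ on a neighbourhood of $(-\infty,0]$ and $1$ on a neighbourhood of $[1,\infty)$. An arbitrary path $\gamma$ in $IX:=C^{\infty}(I,X)$ represents the morphism $[\gamma]:=[\gamma\circ\phi]$. We use two elementary observations.
\begin{enumerate}[(H1)]
\item If $V\subseteq\R^k$ is convex and $h\colon V\to X$ is thin, then $[h\circ\eta]$ depends only on the end points of $\eta\in IV$. Indeed, linear interpolation in $V$ gives a thin homotopy. Invariance under reparameterization and the groupoid laws are instances of this with $k=1$.
\item For a path $u$ and a loop $g$ at its initial point, the free loops $u\star g\star\bar u$ and $g$ are thin homotopic. To see this, replace $u$ by $u_r(t):=u(r\phi(t))$ for $r\in I$.
\end{enumerate}
Conversely, a thin homotopy of free loops is a thin map on $I\times\R$, so by (H1) its two ends are conjugate in $\Pi(X)$.

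The homotopies in (H1) and (H2) depend smoothly on the data. Whenever we assert below that a map involving $d$ is smooth, $d$ is applied along composites of these homotopies.

Let $P$ be a thin fusion bundle. Each $g\in\Omega_y$ has a well-defined fibre $P_g$, and $P_{ugu^{-1}}=P_g$ for every morphism $u\colon y\to z$. Put
\[\hat\Omega_y:=\{(g,p)\mid g\in\Omega_y,\ p\in P_g\},\qquad c_u(g,p):=(ugu^{-1},p).\]
We usually write $p$ for $(g,p)$ and say that $p$ lies over $g$.

\begin{lemma}\label{lem:group}
\begin{enumerate}[(i)]
\item There is a unique group structure on $\hat\Omega_y$ that makes it a central extension of $\Omega_y$ by $\U$ and satisfies $\lambda_{a,b,c}(p\otimes q)=p\cdot q$ for all $a,b,c\colon y\to z$. Here $p$ lies over $c^{-1}b$ and $q$ over $b^{-1}a$.
\item The maps $c_u\colon\hat\Omega_y\to\hat\Omega_z$ are group isomorphisms.
\item If $p\in\hat\Omega_y$ lies over $g$, then $c_g(r)=p\,r\,p^{-1}$ for all $r\in\hat\Omega_y$.
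\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), $\lambda_{a,b,c}$ depends only on the classes of $a,b,c$ in $\Pi(X)$. Retracting paths $u$ and $v$ as in (H2), we also obtain from (F1)
\begin{equation}\label{eq:whisker}
\lambda_{uav,\,ubv,\,ucv}=\lambda_{a,b,c}.
\end{equation}
For $p$ over $g$ and $q$ over $h$ we have to put $p\cdot q:=\lambda_{h,1,g^{-1}}(p\otimes q)$, which lies over $gh$. Equation \eqref{eq:whisker} with $u=b^{-1}$ and $v=1$ gives the formula in (i). The associativity of $\lambda$ now implies that of the product. An associative, $\U$-bilinear product on a family of $\U$-torsors over a group is a central extension. This proves (i). Equation \eqref{eq:whisker} with $v=u^{-1}$ proves (ii).

Condition (F2) for the triple $(h,1,g^{-1})$ reads $\lambda_{h,1,g^{-1}}(p\otimes q)=\lambda_{g,1,h^{-1}}(q\otimes p)$. In other words, $p\cdot q=c_g(q\cdot p)$. With $q=rp^{-1}$ this is (iii).
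\end{proof}

\subsection{Splitting extensions of the thin path groupoid}

\begin{definition}
A \emph{smooth central extension} of $\Pi(X)$ is a groupoid $F$ with a functor $F\to\Pi(X)$ that is the identity on objects. The fibres $F_a$ over morphisms $a$ are $\U$-torsors, and composition is $\U$-bilinear. In addition, the torsors $F_{[\gamma]}$ form a smooth bundle over $IX$, such that:
\begin{enumerate}[(E1)]
\item the identifications $F_{[\gamma]}=F_{[\gamma']}$ are smooth along smooth families of thin homotopies from $\gamma\circ\phi$ to $\gamma'\circ\phi$;
\item the composition $F_{[\gamma']}\otimes F_{[\gamma]}\to F_{[\gamma'\star\gamma]}$ is smooth in composable paths $\gamma,\gamma'\in PX$.
\end{enumerate}
\end{definition}

Units and inverses are then smooth as well, since they are obtained by division in $\U$-torsors.

\begin{proposition}\label{prop:split}
Let $F$ be a smooth central extension of $\Pi(X)$ whose bundle over $IX$ admits a connection. Then $F\to\Pi(X)$ has a functorial section $s$ such that $\gamma\mapsto s([\gamma])$ is smooth on $IX$.
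\end{proposition}

\begin{proof}
For $\gamma\in IX$, let $k(\gamma)\in F_{[\gamma]}$ be the parallel transport of the unit at $\gamma(0)$ along the path $r\mapsto\gamma(r\,\cdot)$ in $IX$. This is a smooth section, and it is the unit on constant paths. We correct it to a functor in four steps.

\emph{Step 1: integration along a curve.} For a smooth curve $\gamma\colon\R\to X$ and $a,b\in\R$, put $\gamma_{ab}(t):=\gamma(a+t(b-a))$. By (H1) we have $[\gamma_{bc}][\gamma_{ab}]=[\gamma_{ac}]$. We claim that there is a unique smooth family $S_\gamma(a,b)\in F_{[\gamma_{ab}]}$ with
\begin{equation}\label{eq:S}
S_\gamma(b,c)\,S_\gamma(a,b)=S_\gamma(a,c)
\quad\text{and}\quad
S_\gamma(a,b)=\big(1+O((b-a)^2)\big)\,k(\gamma_{ab})\ \text{ as }b\to a.
\end{equation}
The quotient $m(a,b)\in\U$ of two such families satisfies $m(a,b+\epsilon)=m(b,b+\epsilon)\,m(a,b)$. Hence $\partial_bm=0$, and so $m(a,b)=m(a,a)=1$. This proves uniqueness.

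For existence, define a smooth function $z_\gamma\colon\R^2\to\U$ by
\[k(\gamma_{ab})\,k(\gamma_{0a})=z_\gamma(a,b)\,k(\gamma_{0b}).\]
Since $z_\gamma(a,a)=1$, the function $f_\gamma(b):=\int_0^b(\partial_2z_\gamma)(a,a)\,\mathrm da$ is purely imaginary. Put
\[S_\gamma(a,b):=e^{f_\gamma(b)-f_\gamma(a)}\,k(\gamma_{0b})\,k(\gamma_{0a})^{-1}=e^{f_\gamma(b)-f_\gamma(a)}\,z_\gamma(a,b)^{-1}\,k(\gamma_{ab}).\]
The first expression shows that $S_\gamma$ is multiplicative. In the second, the scalar factor is smooth, and at $b=a$ it has value $1$ and vanishing $b$-derivative. This proves the claim.

\emph{Step 2: reparameterization.} Let $\psi\colon\R\to\R$ be any smooth map, monotone or not. We show that
\begin{equation}\label{eq:repar}
S_{\gamma\circ\psi}(a,b)=S_\gamma(\psi(a),\psi(b)).
\end{equation}
By (H1) and (E1), the right hand side is a smooth multiplicative family in $F_{[(\gamma\circ\psi)_{ab}]}$. By uniqueness, it suffices to show that $k((\gamma\circ\psi)_{ab})$ and $k(\gamma_{\psi(a)\psi(b)})$ differ by a factor $1+O((b-a)^2)$.

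Put $\ell_{ab}(t):=\psi(a)+t(\psi(b)-\psi(a))$. By Taylor's theorem,
\[\psi(a+t(b-a))=\ell_{ab}(t)+(b-a)^2\,\xi_{ab}(t),\]
where $\xi$ is smooth in $(a,b,t)$ and vanishes for $t=0$ and $t=1$. Again by (H1) and (E1), the equation
\[k\big(\gamma\circ(\ell_{ab}+r\,\xi_{ab})\big)=n(a,b,r)\,k(\gamma\circ\ell_{ab})\]
defines a smooth function $n\colon\R^3\to\U$, and $n(a,b,0)=1$. The factor in question is $n(a,b,(b-a)^2)=1+O((b-a)^2)$.

\emph{Step 3: the section.} For $\gamma\in IX$, choose a smooth extension to $\R$ and put
\[s(\gamma):=S_\gamma(0,1)=e^{f_\gamma(1)}\,k(\gamma).\]
This formula shows that $s(\gamma)$ is independent of the extension and smooth in $\gamma$. By \eqref{eq:repar},
\begin{equation}\label{eq:scurve}
s(\gamma\circ\psi)=S_\gamma(\psi(0),\psi(1))
\end{equation}
for all smooth $\gamma\colon\R\to X$ and $\psi\colon I\to\R$. In particular, $s(\gamma\circ\phi)=s(\gamma)$, and $s$ is the unit on constant paths. Applying \eqref{eq:S} and \eqref{eq:scurve} to the two halves of a concatenation gives $s(\gamma'\star\gamma)=s(\gamma')\,s(\gamma)$.

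\emph{Step 4: thin homotopies.} Let $h\colon\R^2\to X$ be thin. For a rectangle $R=[a,b]\times[a',b']$, let $s_{\mathrm{bot}}$, $s_{\mathrm{top}}$, $s_{\mathrm{left}}$ and $s_{\mathrm{right}}$ be the values of $s$ on the restrictions of $h$ to its sides, which are traversed from $a$ to $b$ and from $a'$ to $b'$. By (H1) there is a number $m(R)\in\U$ with
\[s_{\mathrm{right}}\,s_{\mathrm{bot}}=m(R)\,s_{\mathrm{top}}\,s_{\mathrm{left}}.\]
It is defined and smooth for all real $a,b,a',b'$. Since $\U$ is central and $s$ is multiplicative along straight lines, $m$ is multiplicative when a rectangle is cut horizontally or vertically. Choose a smooth function $N\colon\R^2\to\R$ with $m([0,b]\times[0,b'])=e^{\im N(b,b')}$. Multiplicativity then gives
\begin{equation}\label{eq:density}
m(R)=\exp\Big(\im\int_R\partial_1\partial_2N\Big).
\end{equation}

Suppose that near some point $h=\gamma\circ\psi$, for a smooth real-valued function $\psi$ and a smooth curve $\gamma\colon\R\to X$. For rectangles near that point, \eqref{eq:S} and \eqref{eq:scurve} show that
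\[s_{\mathrm{right}}\,s_{\mathrm{bot}}=S_\gamma\big(\psi(a,a'),\psi(b,b')\big)=s_{\mathrm{top}}\,s_{\mathrm{left}}.\]
So $\partial_1\partial_2N$ vanishes there. By the constant rank theorem, such a factorization exists near every point with $\mathrm dh\neq0$. It also exists near every interior point of the set $\{\mathrm dh=0\}$, where $h$ is locally constant. These two kinds of points together are dense in $\R^2$. Hence $\partial_1\partial_2N=0$ everywhere, and $m=1$ by \eqref{eq:density}.

Now let $H\colon I\times I\to X$ be a thin homotopy with fixed end points. We apply the above to $h=H\circ(\phi\times\phi)$ and $R=I\times I$. Two opposite sides are constant paths, so $s$ takes the same value on the two ends of $H$. Thus $s$ descends to $\Pi(X)$, and by Step 3 it is a functor.
\end{proof}

\subsection{Classification of thin fusion bundles}

\begin{proposition}\label{prop:trivial}
A thin fusion bundle $P$ with $\DD(P)=0$ is isomorphic to the trivial one.
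\end{proposition}

\begin{proof}
We can choose the sections in \eqref{eq:cech} so that $g_{ijk}=1$. We regard $q_{ij}(y)$ as an element of $\hat\Omega_x$ over $\beta_j(y)^{-1}\beta_i(y)$. By Lemma \ref{lem:group} (i) we have $q_{jk}\,q_{ij}=q_{ik}$.

We construct a groupoid $F$. A morphism $y\to z$ is a class of triples $(j,p,i)$ with $y\in U_i$, $z\in U_j$ and $p\in\hat\Omega_x$, under the equivalence relation
\[(j,p,i)\sim\big(j',\ q_{jj'}(z)\,p\,q_{ii'}(y)^{-1},\ i'\big).\]
Composition is given by $(l,p',j)(j,p,i):=(l,p'p,i)$. If $p$ lies over $g$, we project $(j,p,i)$ to the morphism $\beta_j(z)\,g\,\beta_i(y)^{-1}$ of $\Pi(X)$. Both rules respect the equivalence relation, and the fibres of the projection are $\U$-torsors.

On the open set of paths $\gamma\in IX$ from $U_i$ to $U_j$, the torsors $F_{[\gamma]}$ form the pullback of $P$ along the smooth map
\[\gamma\mapsto\overline{\beta_j(\gamma(1))}\star\big((\gamma\circ\phi)\star\beta_i(\gamma(0))\big).\]
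The transition maps and the composition are built from $\lambda$, the sections $q_{ij}$, and $d$ along homotopies of type (H1). So we obtain a smooth bundle over $IX$ that satisfies (E2). Condition (E1) follows from the smoothness of $d$.

A connection on $P$ pulls back to each of these open sets. If $\{\rho_i\}$ is a partition of unity subordinate to $\{U_i\}$, then the functions $\rho_j(\gamma(1))\rho_i(\gamma(0))$ glue these pullbacks to a connection over $IX$. Proposition \ref{prop:split} now provides a functor $s\colon\Pi(X)\to F$.

Regard a loop $\tau\in LX$ as a closed path. Choose $i$ with $\tau(0)\in U_i$ and write $s([\tau])=(i,p,i)$. Then $p$ lies over a conjugate of $[\tau]$, so it is an element $\sigma(\tau):=p$ of $P_\tau$.

Let $\tau'$ be thin homotopic to $\tau$, and let $\tau'(0)\in U_j$. Then $[\tau']=u[\tau]u^{-1}$ for some morphism $u$. Writing $s(u)=(j,r,i)$, we get $s([\tau'])=(j,rpr^{-1},j)$. By Lemma \ref{lem:group} (iii), $rpr^{-1}$ and $p$ are the same element of $P_{\tau'}=P_\tau$. For $\tau'=\tau$ this shows that $\sigma$ is well defined, and in general it shows that $d_{\tau,\tau'}(\sigma(\tau))=\sigma(\tau')$. The section $\sigma$ is smooth, because $s$ is smooth and $p$ is moved to $P_\tau$ along homotopies of types (H1) and (H2).

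Finally, let $a,b,c\colon y\to z$ be paths. Since $s(c^{-1}b)\,s(b^{-1}a)=s(c^{-1}a)$, we have
\[\sigma(b\cup c)\cdot\sigma(a\cup b)=\sigma(a\cup c)\]
in $\hat\Omega_x$. By Lemma \ref{lem:group} (ii), applied to $u=\beta_i(y)$, the same equation holds in $\hat\Omega_y$. By Lemma \ref{lem:group} (i), it says that $\sigma$ preserves fusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Given a thin fusion bundle $P$, choose a gerbe $\mathcal G$ with connection such that $\DD(\mathcal G)=\DD(P)$. By \eqref{eq:dd}, Proposition \ref{prop:trivial} applies to $P\otimes\tr_{\mathcal G}^{*}$. Hence $P\cong\tr_{\mathcal G}$ as thin fusion bundles. The pullback of the connection of $\tr_{\mathcal G}$ is superficial and fusive, and it induces the given structure $d$ on $P$. This proves the first claim, and shows that the functor \eqref{eq:trc} is essentially surjective.

If $\tr_{\mathcal G}\cong\tr_{\mathcal H}$, then $\DD(\mathcal G)=\DD(\mathcal H)$. By Lemma \ref{lem:connective}, the sets of morphisms $\mathcal G\to\mathcal H$ and $\tr_{\mathcal G}\to\tr_{\mathcal H}$ are therefore both empty or both non-empty. In the second case they are torsors over the group of isomorphism classes in $\Bun^{\nabla}(X)$ and over $\Fus(LX,\U)$, respectively. By \eqref{eq:hol} and (T3), transgression is a bijection between them.
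\end{proof}

\section{Thin fusion spin structures}\label{sec:spin}

\subsection{Levels and the lifting gerbe}

Let $G$ be a connected Lie group, and let $\langle-,-\rangle$ be an invariant symmetric bilinear form on its Lie algebra. In terms of the left- and right-invariant Maurer--Cartan forms $\theta$ and $\bar\theta$, put
\[H:=\tfrac16\langle\theta\wedge[\theta\wedge\theta]\rangle\in\Omega^3(G),\qquad\varrho:=\langle\pr_1^{*}\theta\wedge\pr_2^{*}\bar\theta\rangle\in\Omega^2(G^2).\]
A \emph{level} consists of such a bilinear form, a gerbe $\mathcal G$ over $G$ with connection of curvature $H$, a connection-preserving isomorphism
\[\mathcal M\colon\pr_1^{*}\mathcal G\otimes\pr_2^{*}\mathcal G\to m^{*}\mathcal G\otimes\mathcal I_{\varrho},\]
where $m$ is the multiplication, and a connection-preserving associator satisfying the pentagon axiom. The thin fusion bundle $\LG:=\tr_{\mathcal G}$ is a central extension of $LG$ with multiplication $\tr_{\mathcal M}$ \cite[Theorem 3.1.7]{WalMult}. For $\mathrm{Spin}(n)$ the level used in \cite{Wal} is the basic gerbe. For $n=2$ and $n=4$ one can restrict the basic gerbe of $\mathrm{Spin}(5)$.

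Let $\pi\colon E\to M$ be a principal $G$-bundle with connection $A$. We write $E^{[k]}$ for its fibre products over $M$, and define $\delta\colon E^{[2]}\to G$ by $e'\cdot\delta(e,e')=e$. The \emph{Chern--Simons 2-gerbe} \cite{CJMSW,WalMult} consists of the gerbe with connection
\[\mathcal P:=\delta^{*}\mathcal G\otimes\mathcal I_{\omega},\qquad\omega:=\langle\delta^{*}\theta\wedge\pr_1^{*}A\rangle,\]
over $E^{[2]}$, a connection-preserving product $\mathcal M'\colon\pr_{23}^{*}\mathcal P\otimes\pr_{12}^{*}\mathcal P\to\pr_{13}^{*}\mathcal P$, and an associator $\mu$. The last two are pulled back from the level; see \cite[Section 6.1]{Wal}. The class of this 2-gerbe in $\h^4(M,\Z)$ is the characteristic class in Theorem \ref{th:A}.

By naturality and (T2), the thin fusion bundle $Q:=\tr_{\mathcal P}$ over $L(E^{[2]})$ is $L\delta^{*}\LG$, and $\tr_{\mathcal M'}$ is induced by the multiplication of $\LG$. Thus $(Q,\tr_{\mathcal M'})$ is the lifting gerbe of $LE$. The connection $\chi$ of $Q$ differs from the pullback of the connection of $\LG$ by $\pm\int_{S^1}\ev^{*}\omega$.

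\subsection{Versions of spin structures}

Since $G$ is connected, $LE\to LM$ is a principal $LG$-bundle. A \emph{spin structure} on $LE$ is a lift of its structure group to $\LG$. By lifting gerbe theory \cite{Mur}, this is the same as a bundle $T$ over $LE$ together with an isomorphism
\[\kappa\colon\pr_2^{*}T\otimes Q\to\pr_1^{*}T,\qquad\kappa(t\otimes\tilde g)=t\cdot\tilde g,\]
over $L(E^{[2]})$, such that
\begin{equation}\label{eq:kappa}
\pr_{12}^{*}\kappa\circ(\pr_{23}^{*}\kappa\otimes\mathrm{id})=\pr_{13}^{*}\kappa\circ(\mathrm{id}\otimes\tr_{\mathcal M'}).
\end{equation}

\begin{definition}\label{def:spin}
A spin structure $(T,\kappa)$ is called
\begin{enumerate}[(i)]
\item a \emph{fusion spin structure}, if $T$ is a fusion bundle and $\kappa$ preserves fusion;
\item a \emph{thin fusion spin structure}, if $T$ and $\kappa$ belong to $\FusBun^{th}$;
\item a \emph{superficial geometric fusion spin structure}, if $T$ and $\kappa$ belong to $\FusBun^{\nabla}$.
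\end{enumerate}
Morphisms are the bundle morphisms $T\to T'$ that preserve the respective structure and commute strictly with $\kappa$ and $\kappa'$. The categories in (ii) and (iii) are denoted by $\Spin^{th}(LE)$ and $\Spin^{\nabla}(LE)$.
\end{definition}

The next lemma relates (iii) to spin connections. A \emph{spin connection} is a connection on the principal $\LG$-bundle $T\to LM$ that lifts the looped connection $\bar A$ on $LE$. We call a connection on the $\U$-bundle $T\to LE$ \emph{admissible} if it makes $\kappa$ connection-preserving.

\begin{lemma}
Admissible connections $\eta$ are in bijection with spin connections $\Omega$. The $\Omega$-horizontal vectors are the $\eta$-horizontal lifts of the $\bar A$-horizontal vectors.
\end{lemma}

\begin{proof}
Let $\tau_r$ be an $\bar A$-horizontal path in $LE$, and let $\tilde g\in\LG$ lie over $g$. Along the path $(\tau_rg,\tau_r)$, both $\delta^{*}\theta$ and $\pr_1^{*}A$ vanish in the $r$-direction. So $\int_{S^1}\ev^{*}\omega$ vanishes along this path, and the constant lift $\tilde g$ is $\chi$-horizontal. If $\eta$ is admissible, the distribution described in the lemma is therefore $\LG$-invariant, and defines a spin connection.

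The map $\eta\mapsto\Omega$ commutes with the addition of 1-forms on $LM$, and on both sides any two connections differ by a unique such form. It remains to see that admissible connections exist. A local section of $T\to LM$ identifies $T$ locally with a pullback of $Q$. The pullback of $\chi$ is admissible, since $\tr_{\mathcal M'}$ preserves connections. A partition of unity on $LM$ glues these local connections.
\end{proof}

For the frame bundle of a spin manifold, the connection $\omega_\Omega$ of \cite[Section 4]{Wal} vanishes on $\Omega$-horizontal vectors, and it is admissible by \cite[Sections 4.2 and 7]{Wal}. So $\Spin^{\nabla}(LE)$ is the geometric category of \cite{Wal}. By Theorem \ref{th:B}, the objects of $\Spin^{th}(LE)$ are the thin fusion spin structures of \cite{Wal}, whereas our morphisms are only the strictly equivariant ones.

\section{Connective string structures and decategorification}\label{sec:string}

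\subsection{String structures as trivializations}

A \emph{string structure} on $E$ is a trivialization of the Chern--Simons 2-gerbe \cite{WalCS}. It consists of a gerbe $\mathcal S$ over $E$, an isomorphism $\mathcal A\colon\pr_2^{*}\mathcal S\otimes\mathcal P\to\pr_1^{*}\mathcal S$ over $E^{[2]}$, and a transformation
\begin{equation}\label{eq:sigma}
\sigma\colon\pr_{12}^{*}\mathcal A\circ(\pr_{23}^{*}\mathcal A\otimes\mathrm{id})\Rightarrow\pr_{13}^{*}\mathcal A\circ(\mathrm{id}\otimes\mathcal M')
\end{equation}
over $E^{[3]}$. The transformation satisfies a coherence equation over $E^{[4]}$, which has two pullbacks of $\sigma$ on each side and the associator $\mu$ on one side.

A 1-morphism consists of an isomorphism $\mathcal B\colon\mathcal S\to\mathcal S'$ and a transformation
\begin{equation}\label{eq:beta}
\beta\colon\pr_1^{*}\mathcal B\circ\mathcal A\Rightarrow\mathcal A'\circ(\pr_2^{*}\mathcal B\otimes\mathrm{id}).
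\end{equation}
It satisfies a coherence equation over $E^{[3]}$, which equates the composite of $\pr_{12}^{*}\beta$, $\pr_{23}^{*}\beta$ and $\sigma'$ with the composite of $\sigma$ and $\pr_{13}^{*}\beta$. A 2-morphism is a transformation $\mathcal B\Rightarrow\mathcal B'$ that intertwines $\beta$ and $\beta'$.

Reading these definitions in $\Grb$, $\Grb^{c}$ and $\Grb^{\nabla}$, we obtain the bicategories $\String(E)$, $\String^{c}(E)$ and $\String^{\nabla}(E)$. A gerbe $\mathcal K$ over $M$ acts on a string structure $\mathbb T$ by replacing $\mathcal S$ with $\pi^{*}\mathcal K\otimes\mathcal S$. We speak of a \emph{torsor} if $\mathcal K\mapsto\mathcal K\otimes\mathbb T$ is an equivalence of bicategories for each $\mathbb T$. The following facts hold for the trivializations of any bundle 2-gerbe with connection.
\begin{enumerate}[(S1)]
\item $\String(E)$ is non-empty if and only if the class of the 2-gerbe vanishes \cite[Proposition 11.2]{Ste}.
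\item Every object of $\String(E)$ lifts to $\String^{\nabla}(E)$ \cite[Proposition 3.3.1]{WalCS}.
\item $\String(E)$ and $\String^{\nabla}(E)$ are torsors over $\Grb(M)$ and $\Grb^{\nabla}(M)$, respectively \cite[Lemma 2.2.5 and Section 3]{WalCS}.
\end{enumerate}

\begin{lemma}\label{lem:stringc}
The 2-functor $\String^{\nabla}(E)\to\String^{c}(E)$ is essentially surjective, and $\String^{c}(E)$ is a torsor over $\Grb^{c}(M)$.
\end{lemma}

\begin{proof}
We use that the complex
\[0\to\Omega^2(M)\to\Omega^2(E)\to\Omega^2(E^{[2]})\to\Omega^2(E^{[3]})\]
is exact \cite{Mur}. Given an object of $\String^{c}(E)$, let $\rho$ be the 2-form of $\mathcal A$. The existence of $\sigma$ forces $\pr_{23}^{*}\rho+\pr_{12}^{*}\rho=\pr_{13}^{*}\rho$. Hence $\rho=\pr_2^{*}B-\pr_1^{*}B$ for some $B\in\Omega^2(E)$. Replacing $\mathcal S$ by $\mathcal S\otimes\mathcal I_{-B}$ gives an isomorphic object whose 2-form is zero, i.e.\ a geometric string structure.

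Now let $\mathbb T$ and $\mathbb T'$ be geometric, and consider a 1-morphism $(\mathcal B,\beta)$ between them in $\String^{c}(E)$. The existence of $\beta$ forces the 2-form of $\mathcal B$ to descend to $M$. So these 1-morphisms are the pairs of a 2-form $\rho\in\Omega^2(M)$ and a 1-morphism $\mathbb T\to\mathcal I_\rho\otimes\mathbb T'$ in $\String^{\nabla}(E)$, with the same 2-morphisms. This is how $\Grb^{c}(M)$ is obtained from $\Grb^{\nabla}(M)$, so the second claim follows from (S3).
\end{proof}

\subsection{Decategorification}

Let $\bullet$ stand for $c$ or $\nabla$. Following \cite{Wal}, we let $\String_1^{\bullet}(E)$ be the category obtained by reading the definition of a string structure in $\hc1\Grb^{\bullet}$. Its objects are the pairs $(\mathcal S,[\mathcal A])$ for which some $\sigma$ as in \eqref{eq:sigma} exists. Its morphisms are the classes $[\mathcal B]$ for which some $\beta$ as in \eqref{eq:beta} exists. No coherence equations are imposed.

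\begin{proposition}\label{prop:decat}
The forgetful functor $\hc1\String^{\bullet}(E)\to\String_1^{\bullet}(E)$ is an equivalence.
\end{proposition}

\begin{proof}
All spaces $E^{[k]}\cong E\times G^{k-1}$ are connected. So any two parallel 2-morphisms in $\Grb^{\bullet}(E^{[k]})$ differ by a constant in $\U$.

As in \cite[Section 6.2]{Wal}, it follows that every $\sigma$ is coherent. Indeed, it suffices to check the coherence equation at a single point $(e,e,e,e)$. Over a point we can trivialize all gerbes and isomorphisms, so that $\mu$ and $\sigma$ become numbers. The pentagon axiom reads $\mu^3=\mu^2$, so $\mu=1$. The coherence equation reads $\mu\sigma^2=\sigma^2$, and therefore holds. Thus the functor is surjective on objects.

Next suppose that $\mathcal B$ admits some $\beta$. The two sides of the coherence equation for $\beta$ differ by a constant. Multiplying $\beta$ by $z\in\U$ multiplies one side by $z^2$ and the other by $z$. So there is exactly one coherent $\beta$, and the functor is full.

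Finally, let $(\mathcal B,\beta)$ and $(\mathcal B',\beta')$ be parallel 1-morphisms, and let $\varphi\colon\mathcal B\Rightarrow\mathcal B'$ be a 2-morphism in $\Grb^{\bullet}(E)$. Transporting $\beta$ along $\varphi$ gives a coherent transformation for $\mathcal B'$. By uniqueness it equals $\beta'$. So $\varphi$ is a 2-morphism of string structures, and the functor is faithful.
\end{proof}

\section{Transgression of string geometry}\label{sec:transgression}

\subsection{The strict equivalence}

\begin{theorem}\label{th:strict}
The assignment $(\mathcal S,\mathcal A,\sigma)\mapsto(\tr_{\mathcal S},\tr_{\mathcal A})$ defines equivalences
\[\hc1\String^{\nabla}(E)\simeq\Spin^{\nabla}(LE)\quad\text{and}\quad\hc1\String^{c}(E)\simeq\Spin^{th}(LE).\]
They take the action of a gerbe $\mathcal K$ over $M$ to the tensor product with $L\pi^{*}\tr_{\mathcal K}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:decat} we may work with $\String_1^{\bullet}(E)$. Transgression is monoidal and natural. Over each of $E$, $E^{[2]}$ and $E^{[3]}$ it is an equivalence, by (T1) for $\bullet=\nabla$ and by Theorem \ref{th:B} for $\bullet=c$.

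Given $(T,\kappa)$, we may therefore assume that $T=\tr_{\mathcal S}$. Then $\kappa=\tr_{\mathcal A}$ for a unique class $[\mathcal A]$. By faithfulness over $E^{[3]}$, Equation \eqref{eq:kappa} is equivalent to the existence of $\sigma$. Likewise, every structure-preserving bundle morphism $\tr_{\mathcal S}\to\tr_{\mathcal S'}$ is $\tr_{\mathcal B}$ for a unique class $[\mathcal B]$. By faithfulness over $E^{[2]}$, it commutes with $\kappa$ and $\kappa'$ if and only if some $\beta$ exists. The last claim holds because $\tr_{\pi^{*}\mathcal K\otimes\mathcal S}\cong L\pi^{*}\tr_{\mathcal K}\otimes\tr_{\mathcal S}$.
\end{proof}

\subsection{Homotopies as 2-morphisms}

The bicategory $\hh\Spin^{th}(LE)$ has the objects and morphisms of $\Spin^{th}(LE)$. Its 2-morphisms are the smooth paths of morphisms, modulo smooth homotopies with fixed ends.

\begin{lemma}\label{lem:log}
The 2-morphisms $\varphi\Rightarrow\varphi'$ in $\hh\Spin^{th}(LE)$ are in bijection with the maps $u\in\Fus(LM,\R)$ satisfying $\varphi'=e^{2\pi\im u}\varphi$. Both compositions of 2-morphisms correspond to addition.
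\end{lemma}

\begin{proof}
By Theorem \ref{th:strict} and Lemmas \ref{lem:stringc} and \ref{lem:connective}, a non-empty set of morphisms in $\Spin^{th}(LE)$ is a torsor over the group of bundles with connection over $M$. By \eqref{eq:hol} and (T3), it is thus a torsor over $\Fus(LM,\U)$, acting by multiplication.

A smooth path starting at $\varphi$ can therefore be written uniquely as $e^{2\pi\im u_t}\varphi$, where $(t,\tau)\mapsto u_t(\tau)$ is a smooth real function on $I\times LM$ with $u_0=0$. The failure of $u_t$ to be a fusion map is measured by integers that are continuous in $t$ and vanish for $t=0$. So all $u_t$ are fusion maps.

For the same reason $u_1$ does not change under a homotopy with fixed ends. Conversely, linear interpolation deforms the path $u_t$ into $tu_1$. So the assignment of $u_1$ is the claimed bijection. It is clearly additive.
\end{proof}

On the manifold, two parallel 2-morphisms in $\String(E)$ differ by a smooth map $g\colon M\to\U$, by (S3). In $\hh\String(E)$ we identify them if $g$ is null-homotopic, i.e.\ if $g^{-1}\mathrm dg$ is exact.

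\begin{theorem}\label{th:bicat}
Transgression induces an equivalence of bicategories $\hh\String(E)\simeq\hh\Spin^{th}(LE)$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the bicategory with the objects and 1-morphisms of $\String^{c}(E)$, whose 2-morphisms are those of $\hh\String(E)$ between the underlying 1-morphisms. We construct equivalences
\[\hh\String(E)\longleftarrow\mathcal C\longrightarrow\hh\Spin^{th}(LE).\]

The left one is the forgetful 2-functor. It is surjective on objects by (S2), and bijective on sets of 2-morphisms by definition. It remains to see that it is essentially surjective on categories of 1-morphisms. By (S3) and Lemma \ref{lem:stringc}, it is enough to check this for $\Grb^{c}(M)\to\Grb(M)$. There it follows from Lemma \ref{lem:connective}, because every bundle over $M$ admits a connection.

The right one is transgression on objects and 1-morphisms. For $a\in\Omega^1(M)$, let $\mathbf I_a$ be the trivial bundle with the connection form $\pm a$, the sign being such that $\Hol_{\mathbf I_a}=e^{2\pi\im u_a}$ with $u_a(\tau):=\int_\tau a$.

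Let $\mathbb B$ and $\mathbb B'$ be parallel 1-morphisms in $\String^{c}(E)$, and let $\psi$ be a 2-morphism between them in $\String(E)$. We have $\mathbb B'\cong K\otimes\mathbb B$ for a bundle $K$ with connection over $M$, and $\psi$ amounts to a trivialization of the bundle underlying $K$. So there is a unique 1-form $a(\psi)$ for which
\[\psi\colon\mathbf I_{a(\psi)}\otimes\mathbb B\Rightarrow\mathbb B'\]
preserves connections. By \eqref{eq:hol} we have $\tr_{\mathbb B'}=e^{2\pi\im u_{a(\psi)}}\tr_{\mathbb B}$. Using Lemma \ref{lem:log}, we send $\psi$ to $u_{a(\psi)}$.

Multiplying $\psi$ by $g\colon M\to\U$ changes $a(\psi)$ by $\pm(2\pi\im)^{-1}g^{-1}\mathrm dg$. By (T3), two 2-morphisms therefore have the same image if and only if they are homotopic. The form $a(\psi)$ is additive under both compositions. It vanishes on connection-preserving 2-morphisms, in particular on associators and unitors. So we have defined a 2-functor that is injective on sets of 2-morphisms.

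To see that it is surjective on these sets, suppose that $\tr_{\mathbb B'}=e^{2\pi\im u}\tr_{\mathbb B}$ with $u\in\Fus(LM,\R)$. By (T3) we have $u=u_a$ for some $a$. Then $\mathbf I_a\otimes\mathbb B$ and $\mathbb B'$ have the same transgression. By Theorem \ref{th:strict} there is a connection-preserving 2-morphism $\psi$ between them, and it satisfies $a(\psi)=a$. Finally, again by Theorem \ref{th:strict}, the 2-functor is essentially surjective on objects and surjective on sets of 1-morphisms.
\end{proof}

\section{Fusion without thin structures}\label{sec:fusiononly}

\subsection{Classification of fusion spin structures}

Two fusion bundles, or two fusion spin structures, are \emph{homotopic} if they are isomorphic to the ends of a smooth path of fusion products on a fixed bundle or spin structure. Homotopy classes of fusion bundles form a group under the tensor product.

In \eqref{eq:cech} we may replace the maps $\beta_i$ by local sections of the end point map $PX\to X\times X$. This defines a class $\DD_2(P)\in\h^3(X\times X,\Z)$, which is additive in $P$. It is homotopy invariant, since a homotopy changes the cocycle by the exponential of a real-valued cocycle. It vanishes on the diagonal, over which the constant paths form a global section.

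\begin{lemma}\label{lem:dd2}
If $P$ is a thin fusion bundle, then $\DD_2(P)=\pr_2^{*}\DD(P)-\pr_1^{*}\DD(P)$.
\end{lemma}

\begin{proof}
Over $U_i\times U_j$ we use the paths $\beta_j(z)\star\overline{\beta_i(y)}$. Over the intersection with $U_{i'}\times U_{j'}$ we choose the section $c_{\beta_i(y)}\big(q_{ii'}(y)^{-1}q_{jj'}(z)\big)$. By Lemma \ref{lem:group} (iii) we have $c_{\beta_{i'}}(r)=c_{\beta_i}(q_{ii'}^{-1}\,r\,q_{ii'})$. Hence
\begin{align*}
c_{\beta_{i'}}\big(q_{i'i''}^{-1}q_{j'j''}\big)\cdot c_{\beta_i}\big(q_{ii'}^{-1}q_{jj'}\big)
&=c_{\beta_i}\big((q_{i'i''}q_{ii'})^{-1}\,q_{j'j''}q_{jj'}\big)\\
&=g_{ii'i''}(y)^{-1}\,g_{jj'j''}(z)\;c_{\beta_i}\big(q_{ii''}^{-1}q_{jj''}\big).\qedhere
\end{align*}
\end{proof}

The next proposition is a smooth counterpart of the description of continuous fusion functions and bundles in \cite[Sections 2 and 3]{KM}.

\begin{proposition}\label{prop:fusiononly}
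$\DD_2$ is an isomorphism from the group of homotopy classes of fusion bundles over $LX$ to the kernel of $\diag^{*}\colon\h^3(X\times X,\Z)\to\h^3(X,\Z)$.
\end{proposition}

\begin{proof}
Let $\alpha$ be in the kernel, and let $\mathcal G$ be a gerbe with connection over $X\times X$ of class $\alpha$. The rule $\gamma\mapsto(\gamma(0),\gamma)$ sends paths and loops in $X$ to paths and loops in $X\times X$, and it commutes with $\cup$. So it pulls $\tr_{\mathcal G}$ back to a fusion bundle $P$ over $LX$. On end points it is the map $(y,z)\mapsto((y,y),(y,z))$. Lemma \ref{lem:dd2} therefore gives
\[\DD_2(P)=\alpha-\pr_1^{*}\diag^{*}\alpha=\alpha.\]
This proves surjectivity.

Now suppose that $\DD_2(P)=0$. Choose local sections $\beta_i$ of $PX\to X\times X$ and sections $q_{ij}$ with $\lambda(q_{jk}\otimes q_{ij})=q_{ik}$. The maps $\lambda(-\otimes q_{ij})$ glue the torsors $P_{\beta_i\cup\gamma}$ to a bundle $R$ over $PX$. The fusion product induces associative isomorphisms
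\[P_{\gamma\cup\gamma'}\otimes R_\gamma\to R_{\gamma'}.\]
As in the proof of Proposition \ref{prop:trivial}, $R$ admits a connection. We contract each path $\gamma$ to its initial point, by first deforming it to $\gamma\circ\phi$ and then proceeding as in (H2). Parallel transport identifies $R_\gamma$ and $R_{\gamma'}$ with the fibre over their common initial point, and hence with each other. Let $\sigma(\gamma,\gamma')\in P_{\gamma\cup\gamma'}$ be the element that induces this identification. Then $\sigma$ is a smooth, fusion-preserving section over $PX^{[2]}$.

We identify $PX^{[2]}$ with the space of loops that are constant near $0$ and near $\frac12$. Let $\psi\colon S^1\to S^1$ be given on each half of the circle by a rescaled copy of $\phi$, and put $\psi_r(t):=(1-r)t+r\psi(t)$ for $t\in I$. The homotopy $\tau\mapsto\tau\circ\psi_r$ preserves $PX^{[2]}$, and for $r=1$ it maps all of $LX$ into $PX^{[2]}$.

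Choose a connection on $P$. Transporting $\sigma(\tau\circ\psi)$ back to $\tau$ defines a smooth section $\sigma'$ over $LX$. Over $PX^{[2]}$, transporting $\sigma(\tau\circ\psi_r)$ back to $\tau$ gives a path of sections from $\sigma$ to $\sigma'$. Hence $\sigma'=e^{2\pi\im u}\sigma$ there, for a smooth function $u\colon PX^{[2]}\to\R$. In the trivialization $\sigma'$, the fusion product is multiplication by
\[\exp 2\pi\im\big(u(\gamma_2,\gamma_3)+u(\gamma_1,\gamma_2)-u(\gamma_1,\gamma_3)\big).\]
Scaling $u$ down to zero gives a homotopy to the trivial fusion bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Fusion spin structures exist by (S2) and Theorem \ref{th:strict}. A fusion bundle $K$ over $LM$ acts on them by $T\mapsto L\pi^{*}K\otimes T$.

Given two of them, $T$ and $T'$, the fibrewise isomorphisms of spin structures form a bundle $K$ over $LM$ with $T'\cong L\pi^{*}K\otimes T$. The quotient of the two fusion products is a fusion product on $L\pi^{*}K$. It is invariant under the pointwise action of $(PG)^{[3]}$ on $(PE)^{[3]}$, because $\kappa$ and $\kappa'$ preserve fusion.

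The fibres of $(PE)^{[k]}\to(PM)^{[k]}$ are the orbits of $(PG)^{[k]}$. Smooth families lift locally along this map: one lifts the paths horizontally, and corrects their end points by paths in the connected group $G$. So the quotient descends to a unique smooth fusion product on $K$. The same argument applies to paths of fusion products. Hence the homotopy classes of fusion spin structures form a torsor over the group in Proposition \ref{prop:fusiononly}.

By Theorem \ref{th:bicat}, transgression is well defined on isomorphism classes of string structures. By \eqref{eq:dd} and Lemma \ref{lem:dd2}, it is equivariant along $\pr_2^{*}-\pr_1^{*}$. Finally, we have
\[\h^3(M\times M,\Z)=\pr_1^{*}\h^3(M,\Z)\oplus\pr_2^{*}\h^3(M,\Z)\oplus\h^3(M\times M,M\vee M;\Z),\]
and $\ker(\diag^{*})$ projects isomorphically onto the last two summands. So $\pr_2^{*}-\pr_1^{*}$ is injective, and its cokernel in $\ker(\diag^{*})$ is the third summand.
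\end{proof}

If $\h_1(M,\Z)=0$, the third summand vanishes by the K\"unneth and universal coefficient theorems.

\subsection{Necessity of the remaining hypotheses}

\begin{example}[Reparameterizations do not suffice]\label{ex:torus}
Let $M=\R^n/\Z^n$ with $n\geq3$, and put $v(\gamma):=\int_\gamma(\mathrm dx^1,\mathrm dx^2,\mathrm dx^3)\in\R^3$. Let $K$ be the trivial bundle over $LM$ with the trivial structure $d$, and let $\lambda$ be multiplication by
\[\exp 2\pi\im\det\big(v(\gamma_1),v(\gamma_2),v(\gamma_3)\big).\]
For four paths with common end points and $v_i:=v(\gamma_i)$, the alternating sum of the four determinants is
\[\det(v_2-v_1,\ v_3-v_2,\ v_4-v_3)\in\Z.\]
So $\lambda$ is associative. Condition (F2) holds because $\det(-v_3,-v_2,-v_1)=\det(v_1,v_2,v_3)$. Condition (F1) holds for all homotopies that fix the end points.

Let $e^k\in\h^1(M,\Z)$ be the class of $\mathrm dx^k$. For local sections $\beta_i$ over $M\times M$, the $k$-th component of the integral \v Cech cocycle $v(\beta_j)-v(\beta_i)$ represents $\pm(\pr_2^{*}e^k-\pr_1^{*}e^k)$. Expanding the last determinant into six cup products gives
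\[\DD_2(K)=\pm6\prod_{k=1}^{3}(\pr_2^{*}e^k-\pr_1^{*}e^k),\]
which is not in the image of $\pr_2^{*}-\pr_1^{*}$.

Acting with $K$ on a thin fusion spin structure, we obtain a fusion spin structure that is equivariant under all orientation-preserving diffeomorphisms of $S^1$. Its fusion product is symmetric in the sense of (F2) and invariant under reparameterizations of the paths. By Theorem \ref{th:C}, it is not even homotopic to the transgression of a string structure. So (F1) is needed for homotopies that move the end points. In the framework of \cite{KM,KMBi}, classes of this kind are excluded by the figure-of-eight product.
\end{example}

\begin{example}[Symmetry is not automatic]
On $X=\R^2$, put $a_i:=\int_{\gamma_i}x\,\mathrm dy$ and $b_i:=\int_{\gamma_i}x^2\,\mathrm dy$. Equip the trivial bundle with the trivial structure $d$ and the fusion product $\exp\big(2\pi\im(a_1-a_2)(b_2-b_3)\big)$. It is associative by bilinearity, and it satisfies (F1). Condition (F2) would require
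\[(a_1-a_2)(b_2-b_3)-(a_2-a_3)(b_1-b_2)\in\Z.\]
This fails if $\gamma_1\cup\gamma_2$ and $\gamma_2\cup\gamma_3$ enclose small discs whose centres have different $x$-coordinates. So (F2) cannot be dropped from Theorem \ref{th:B}.
\end{example}

\begin{example}[Disconnected groups]\label{ex:disconnected}
Let $G=\Z/2\Z$, and let $E$ be the covering $S^5\to\R\mathrm P^5$. Take the level with trivial $\mathcal G$ and $\mathcal M$ whose associator represents the generator of $\h^3(BG,\U)\cong\h^4(BG,\Z)$. The characteristic class of $E$ generates $\h^4(\R\mathrm P^5,\Z)\cong\Z/2\Z$, so there is no string structure. However, $Q$ and $\tr_{\mathcal M'}$ do not depend on the associator and are trivial. So the trivial pair $(T,\kappa)$ satisfies \eqref{eq:kappa} and all conditions of Definition \ref{def:spin}.
\end{example}

\section{Proof of Theorem \ref{th:A}}\label{sec:proof}

The horizontal functors are those of Theorem \ref{th:strict}. The diagram commutes because \eqref{eq:trc} extends the functor in (T1). By (S1) and (S2), the categories on the left are non-empty precisely when the characteristic class vanishes, and by Theorem \ref{th:strict} the same holds for those on the right. Part (i) follows from Theorem \ref{th:strict} and Lemma \ref{lem:stringc}. Part (ii) is Theorem \ref{th:bicat}.

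It remains to prove (iii). Let $\bullet$ stand for $\nabla$ or $c$. All 1-morphisms and 2-morphisms involved are invertible. It therefore suffices to show that the 2-functor in (iii) is bijective on isomorphism classes of objects, on 2-isomorphism classes of automorphisms, and on 2-automorphisms of identities.

The bicategory $\String^{\bullet}(E_x)$ is a non-empty torsor over $\Grb^{\bullet}(\{x\})$. So it has a single isomorphism class of objects, all its automorphisms are 2-isomorphic, and its groups of 2-automorphisms are $\U$. The first two bijections thus follow from (i). By (S3) and Lemma \ref{lem:stringc}, the 2-automorphisms in $\String^{\bullet}(E)$ are the locally constant maps $M\to\U$. As $M$ is connected, restriction to $x$ identifies them with $\U$. This is the third bijection. \hfill$\square$

\section*{Table of notation}
\addcontentsline{toc}{section}{Table of notation}

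\begin{tabular}{lp{0.68\textwidth}}
$PX$, $IX$ & Paths that are constant near their ends, and all smooth paths\\
$\Pi(X)$, $\Omega_y$ & The thin path groupoid and its automorphism groups (Section \ref{sec:integrability})\\
$\Grb^{\nabla}$, $\Grb^{c}$, $\Grb$ & Gerbes with connection, with connective structure, and with neither\\
$\FusBun^{th}(LX)$ & Thin fusion bundles, without integrability (Definition \ref{def:thinfusion})\\
$\FusBun^{\nabla}(LX)$ & Fusion bundles with superficial fusive connection\\
$\Spin^{th}$, $\Spin^{\nabla}$ & Thin and geometric fusion spin structures (Definition \ref{def:spin})\\
$\String^{\nabla}$, $\String^{c}$ & Geometric and connective string structures (Section \ref{sec:string})\\
$\hc1$, $\hh$ & Truncation to a category, and homotopy bicategory (Section \ref{sec:transgression})\\
$\DD$, $\DD_2$ & The classes of a fusion bundle over $X$ and over $X\times X$
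\end{tabular}

\end{document}
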